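\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\def\sym{\operatorname{sym}}
\def\ex{\operatorname{ex}}
\def\Pr{\operatorname{\mathbb{P}}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\def\cal{\mathcal}
\def\eps{\varepsilon}
\def\dr{d_{\mathrm r}}

\begin{document}

\title{Similarity of Random Phylogenetic Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two independent random phylogenetic trees of size $n$ are compared through
their unlabeled shapes, by counting prune-and-regraft or
bisection-and-reconnection moves. Under the uniform, Yule--Harding, and Otter
models, the distance is asymptotic to $\beta hn/\log n$, where $h$ is an entropy
and $\beta>1$ is a geometric constant. The probability that the distance is at
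most $xn/\log n$ decays exponentially in $n$ when $x<h$, and exponentially in
$n/\log n$ when $h<x<\beta h$. The first rate is given by a formula that holds
for a wide class of models. The second is twice the rate of a cutting problem
for a single tree. For these distances, the results answer a question of B\'ona
and Flajolet, who treated distance zero.
\end{abstract}

\maketitle

\section{Introduction}

The phylogenies of two unrelated groups of species have no leaf labels in
common, and only their shapes can be compared. To judge whether two shapes are
remarkably alike, one has to know how alike they would be by chance.

A \emph{shape} is an unlabeled rooted non-plane binary tree, and its size $|t|$
is its number of leaves. Let $\cal U$ be the set of shapes, $\cal U_n$ the set
of those of size $n$, and $u_n=|\cal U_n|\le4^n$. We write $\sigma\wedge\tau$
for the shape whose root subtrees are $\sigma$ and $\tau$, and $t_v$ for the
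\emph{fringe subtree} formed by a node $v$ and all its descendants. A node is
\emph{symmetrical} if its two subtrees are equal, and $\sym(t)$ counts such
nodes.

A \emph{model} is a sequence of probability distributions $P_n$ on $\cal U_n$.
Three models are classical. The \emph{uniform model} takes the shape of a
uniformly random leaf-labeled tree. The \emph{Yule--Harding model}
\cite{Harding} repeatedly splits a uniformly random leaf. The \emph{Otter
model} is uniform on $\cal U_n$. In this order, $P_n(t)$ equals
\begin{equation}\label{models}
\frac{2^{-n-\sym(t)}}{\pi_n},\qquad
2^{\,n-1-\sym(t)}\prod_{v\ \text{internal}}\frac1{|t_v|-1},\qquad
\frac1{u_n}.
\end{equation}
Here $\pi_n=(2n-3)!!/(2^nn!)\asymp n^{-3/2}$ and $\sum_n\pi_n=1$. By
\cite{Otter}, we have $u_n\asymp\rho_1^{-n}n^{-3/2}$ and
$\sum_nu_n\rho_1^n=1$, with $\rho_1=0.40269\cdots$. Throughout, $T_n$ and
$T_n'$ are independent with law $P_n$, and logarithms are natural.

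We measure similarity by the standard subtree transfer distances. A \emph{rooted
subtree-prune-and-regraft} (rSPR) move detaches a fringe subtree, suppresses
its former parent, and reattaches it on an edge of what remains, or above the
root. If the root is made to hang from an extra leaf labeled $0$, then the
unrooted prune-and-regraft (SPR) and tree-bisection-and-reconnection (TBR)
moves are more liberal versions of this operation; see \cite{AtMc}. The
distance between two shapes is the least number of moves that turns one into
the other. Thus $d_{\rm TBR}\le d_{\rm SPR}\le\dr$, where $\dr$ is the rSPR
distance. Let $d$ be any one of the three, and put
\[
D_n:=d(T_n,T_n').
\]
For instance, the two shapes of size $4$ are one move apart, and in the uniform
model $D_4$ equals $0$ or $1$ with probabilities $17/25$ and $8/25$.

B\'ona and Flajolet \cite{BoFl} proved that
$\Pr(D_n=0)\sim an^{3/2}b^{-n}$ in the uniform model, with $b=2.35967\cdots$.
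In their last section they raise the problem of passing from isomorphism to
similarity under a structural distance, which they leave unspecified. In our
setting, the problem reads as follows.

\begin{quote}\em
{\bf Question.} How large is $D_n$, and what is the probability that $D_n\le k$?
\end{quote}

We show that, for each of the three models, there are constants $h>0$ and
$\beta\in(1,2]$ such that
\[
D_n\sim\beta h\,\frac n{\log n}\qquad\text{in probability and in mean.}
\]
Below this value there are two different ranges:
\[
-\log\Pr\Big(D_n\le\frac{xn}{\log n}\Big)\sim
\begin{cases}
I(x)\,n,&0\le x<h,\\[1mm]
2h\,J(x/h)\,\dfrac n{\log n},&h<x<\beta h,
\end{cases}
\]
with both rates positive. None of these quantities depends on which of the
three distances is used.

An encoding argument (Section~\ref{code-sec}) leads to a formula for $I$ in
Theorem~\ref{thm1} (Section~\ref{exp-sec}). That theorem needs only one
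hypothesis on the model, and it also covers beta-splitting trees. In
Section~\ref{cut-sec} we ask how economically one random tree can be cut into
pieces of bounded size. The answer, Theorem~\ref{thm2}, defines $\beta$ and
$J$. In Section~\ref{dist-sec} we reduce the comparison of two trees to this
problem and obtain Theorem~\ref{thm3}.

Earlier work concerns neighboring questions. Olsson \cite{Olsson} extended the
study of the isomorphism probability to Galton--Watson trees. For uniform
\emph{labeled} trees, Atkins and McDiarmid \cite{AtMc} showed that the three
distances have mean $n-\Theta(n^{2/3})$. The largest single common piece is
studied in \cite{Aldous22,BuSe} with labels and in \cite{Angel} without them.
Other metrics on shapes appear in \cite{CoPl,Matsen}. We know of no earlier
determination of the order of magnitude of $D_n$.

\section{Similarity: an Encoding Argument}\label{code-sec}

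\subsection{Dissections}

\begin{definition}
A \emph{dissection} of a tree is a partition of its leaves into classes whose
spanning subtrees are node-disjoint. Its \emph{pieces} are these subtrees, each
rooted at its top node, with the nodes of outdegree one suppressed.
\end{definition}

The link with distances is given by the agreement forest theorems. For two
labeled trees, both including the leaf $0$, the TBR distance is one less than
the least number of classes in a common dissection whose pieces agree as
unrooted labeled trees \cite{AlSt}. The same holds for the rSPR distance with
rooted pieces \cite{BoSe}. We may add or delete the leaf $0$, and we may refine
a common dissection by detaching single leaves. This gives the following
statement for shapes.

\begin{proposition}\label{af}
Let $t,t'\in\cal U_n$ and $1\le k\le n$.

$(i)$ If $t$ and $t'$ have dissections with the same multiset of $k$ pieces,
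then $\dr(t,t')\le k$.

$(ii)$ If $d(t,t')<k$, then $t$ and $t'$ have dissections into $k$ pieces that
can be paired so that paired pieces differ only by the position of the root.
\end{proposition}

Regard the $k$ classes of a dissection as colors, and color the spanning
subtrees accordingly. Working upwards, give each remaining node the color of
one of its children. Each color then forms a connected set, and each internal
node has a child of its own color. Exactly $k-1$ edges are \emph{bicolored},
and they determine the dissection. Hence a tree of size $n$ has at most
$\binom{2n}{k-1}$ dissections into $k$ pieces, which is $e^{o(n)}$ if $k=o(n)$.
Also, in any family of disjoint fringe subtrees, at most $k-1$ members are split
between classes. The others remain fringe subtrees of pieces.

We shall often use a standard greedy bound (compare \cite{AtMc}): for real
$L\ge1$,
\begin{equation}\label{greedy}
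\text{$t$ has a dissection into at most $1+2|t|/L$ pieces of size at most $L$.}
\end{equation}
Indeed, while more than $L$ leaves remain, take a lowest node with more than $L$
leaves below it and detach its larger subtree, whose size lies in $(L/2,L]$.

\subsection{The size of a neighborhood}

Following the general method of \cite{STT}, we count nearby trees by encoding
them. The point is that reassembling pieces costs almost nothing once they are
listed in a suitable order.

\begin{lemma}\label{code}
Given a dissection of $t\in\cal U_n$ into $k$ pieces, there are an ordered list
of the pieces and a $(k-1)$-subset of $\{1,\dots,2n\}$ from which $t$ can be
recovered.
\end{lemma}

\begin{proof}
Fix a plane drawing of every shape. Its \emph{word} records, in preorder,
whether each node is internal or a leaf. Draw $t$ so that every piece inherits
its fixed drawing and every bicolored edge leads to a left child. List the
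pieces in the order in which the preorder traversal first meets their colors.
Mark the positions, in the word of $t$, of the upper ends of bicolored edges.

To recover the word of $t$, keep a stack of partly read words, starting with
that of the first piece. At a marked position, write ``internal'' and push the
word of the next piece. At any other position, copy the next letter of the top
word, and remove that word if it is exhausted. Since right edges are never
bicolored, a word is exhausted exactly when the traversal leaves the subtree
for which it was pushed. The procedure is therefore correct.
\end{proof}

\begin{lemma}\label{ball}
If $k\log n/n\to x\in[0,\infty)$, then at most $e^{xn+o(n)}$ shapes lie within
distance $k$ of any given $t\in\cal U_n$.
\end{lemma}

\begin{proof}
By Proposition~\ref{af} and Lemma~\ref{code}, such a shape is determined by a
dissection of $t$ into $k+1$ pieces, a new root for each piece, an order, and a
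set of marks. A piece of size $l$ has at most $2l$ rootings. By the
arithmetic--geometric mean inequality, the number of choices is at most
\[
\binom{2n}k\Big(\frac{2n}{k+1}\Big)^{k+1}(k+1)!\,\binom{2n}k=e^{xn+o(n)}.
\qedhere
\]
\end{proof}

\section{Similarity: the Exponential Range}\label{exp-sec}

\subsection{Gluing}

In this section the model is arbitrary, subject to one condition: for some
constant $C$ and all $\sigma\in\cal U_l$, $\tau\in\cal U_m$,
\begin{equation}\label{G}
P_{l+m}(\sigma\wedge\tau)\ge(l+m)^{-C}P_l(\sigma)P_m(\tau).
\end{equation}
By \eqref{models}, the three classical models satisfy \eqref{G}. So does every
Markov branching model whose splitting probabilities at size $n$ are bounded
below by a negative power of $n$. This includes Aldous's beta-splitting models
\cite{Aldous96} with parameter in $(-2,\infty)$.

Define the balanced assembly of a list of shapes by $[\tau_1]=\tau_1$ and
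\[
[\tau_1,\dots,\tau_r]=[\tau_1,\dots,\tau_{\lfloor r/2\rfloor}]\wedge
[\tau_{\lfloor r/2\rfloor+1},\dots,\tau_r].
\]

\begin{lemma}\label{glue}
Assume \eqref{G}. There is a constant $C_1$ such that, if
$\tau_1,\dots,\tau_r$ are independent with law $P_m$, then for all $t$
\begin{equation}\label{dom}
P_{rm}(t)\ge(2m)^{-C_1r}\Pr\big([\tau_1,\dots,\tau_r]=t\big).
\end{equation}
Moreover, the functions
$G_n(\theta):=-\frac1n\log\sum_{t}P_n(t)^\theta$ converge, locally uniformly on
$(0,\infty)$, to a concave function $G(\theta)$.
\end{lemma}

\begin{proof}
A shape arises from at most two ordered pairs of root subtrees, so
\begin{equation}\label{dom2}
P_{l+m}(t)\ge(l+m)^{-C-1}\Pr(T_l\wedge T_m'=t).
\end{equation}
Iterate this inequality. The logarithm $\ell(r)$ of the factor lost satisfies
$\ell(1)=0$ and
$\ell(r)=(C+1)\log(rm)+\ell(\lfloor r/2\rfloor)+\ell(\lceil r/2\rceil)$.
Hence $\ell(r)=O(r\log2m)$, which is \eqref{dom}.

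By \eqref{G}, the sequence $nG_n(\theta)$ is subadditive up to an error
$O(\log n)$. Also $|G_n(\theta)|\le|\theta-1|\log4$. The de Bruijn--Erd\H os
form of Fekete's lemma \cite{dBE} gives convergence. It is locally uniform
because each $G_n$ is concave.
\end{proof}

The quotient $G(\theta)/(\theta-1)$ is the R\'enyi entropy per leaf, of order
$\theta$.

\subsection{The rate}

\begin{theorem}\label{thm1}
Assume \eqref{G}, and let $k\log n/n\to x\in[0,\infty)$. Then
$\Pr(D_n\le k)=e^{-I(x)n+o(n)}$, where
\begin{equation}\label{I}
I(x)=\max_{1\le\theta\le2}\ \frac2\theta\big(G(\theta)-(\theta-1)x\big).
\end{equation}
\end{theorem}

\begin{proof}
We pair $\theta\in[1,2]$ with $\gamma=2(\theta-1)/\theta\in[0,1]$, so that
$2-\gamma=2/\theta$.

$(i)$ \emph{Upper bound.} Write $t\approx t'$ if $d(t,t')\le k$, and let
$\Delta$ be the largest size of a ball of radius $k$. Put $a_t=P_n(t)^\theta$
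and $Z=\sum_ta_t$. H\"older's inequality and
$2\sqrt{a_ta_{t'}}\le a_t+a_{t'}$ give
\[
\sum_{t\approx t'}P_n(t)P_n(t')
=\sum_{t\approx t'}(a_ta_{t'})^{1-\gamma}\big(\sqrt{a_ta_{t'}}\,\big)^{\gamma}
\le Z^{2(1-\gamma)}(\Delta Z)^\gamma=Z^{2/\theta}\Delta^\gamma.
\]
Now apply Lemma~\ref{ball} and optimize over $\theta$.

$(ii)$ \emph{Lower bound.} If $x=0$, it suffices to note that
$\Pr(D_n=0)=e^{-nG_n(2)}$ and $G(2)\le I(0)$. Let $x>0$. Fix $m$ and a
probability vector $p$ on $\cal U_m$, and put
\[
s=-\frac1m\sum_\tau p_\tau\log p_\tau,\qquad
w=-\frac1m\sum_\tau p_\tau\log P_m(\tau).
\]
Let $j=k-1$, $r=\lfloor(n-1)/(jm)\rfloor$, and $n'=n-jrm$. Then $1\le n'=o(n)$
and $\log j\sim xrm$. Take words $\omega_1,\dots,\omega_j$ of length $r$ whose
letters are independent with law $P_m$, and form
\[
\big[[\omega_1],\dots,[\omega_j]\big]\wedge T_{n'}.
\]
By \eqref{dom}, used at sizes $m$ and $rm$, and by \eqref{dom2}, the law $P_n$
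is at least $\exp(-C_1n\log(2m)/m-o(n))$ times the law of this tree.

Two independent trees of this form are within distance $k$ if their lists of
words are permutations of each other and their remainders coincide. The second
event has probability at least $4^{-n'}=e^{-o(n)}$. For the first, let $A$ be
the set of words with prescribed letter frequencies, within $O(1/r)$ of $p$.
Then $|A|=e^{(s+o(1))rm}$, and each word in $A$ has probability
$e^{-(w+o(1))rm}$. The number of multisets of $j$ elements of $A$ is
\[
\binom{|A|+j-1}j\le\big(e(1+|A|/j)\big)^j=e^{(s-x)_+n+o(n)}.
\]
By the Cauchy--Schwarz inequality, the two lists lie in $A^j$ and give the same
multiset with probability at least $\exp(-n(2w-2s+(s-x)_+)-o(n))$. Therefore
\[
\limsup_n-\frac1n\log\Pr(D_n\le k)\le
\min_p\max_{0\le\gamma\le1}\big(2w-(2-\gamma)s-\gamma x\big)
+\frac{2C_1\log2m}m.
\]
The expression in parentheses is convex in $p$ and affine in $\gamma$, so the
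minimum and the maximum may be exchanged. By Gibbs's inequality,
$\min_p(\theta w-s)=G_m(\theta)$. The first term on the right is thus
\eqref{I} with $G_m$ in place of $G$. Let $m\to\infty$.
\end{proof}

Formula \eqref{I} resembles Gallager's random coding exponent \cite{Gallager},
and part $(ii)$ is an instance of the method of types.

\subsection{The uniform model}

B\'ona and Flajolet introduced $F(z,u)=\sum_tu^{\sym(t)}z^{|t|}$ and proved
\cite[Lemma~1]{BoFl} that
\[
(1-F(z,u))^2=\Phi(z,u):=1-2z+(1-2u)F(z^2,u^2).
\]
Let $\rho(u)$ be the radius of convergence in $z$. It is nonincreasing, with
$\rho(1/2)=1/2$ and $\rho(1/4)=b/4<0.6$. By \eqref{models},
\[
G(\theta)=\log\big(2^\theta\rho(2^{-\theta})\big).
\]
The series $F(\cdot,u^2)$ is dominated by $F(y,1/2)=1-\sqrt{1-2y}$ when
$|u|<0.7$. Hence $\Phi$ is analytic for $|z|,|u|<0.7$, and
$\partial_z\Phi\le-2+0.6/\sqrt{0.28}<0$ on $[0,0.6]\times[1/4,1/2]$. By
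Pringsheim's theorem, $\rho(u)$ is a zero of $\Phi(\cdot,u)$. This zero is
unique in $[0,0.6]$ and simple, so $G$ is analytic on $[1,2]$.

The function maximized in \eqref{I} has derivative $2(x_\theta-x)/\theta^2$,
where $x_\theta=\theta G'(\theta)-G(\theta)$ is nonincreasing. Consequently
\[
I(x)=\begin{cases}
\log b-x,&0\le x\le x_2,\\
2\big(G(\theta)-(\theta-1)G'(\theta)\big),&x=x_\theta,\quad1\le\theta\le2,\\
0,&x\ge x_1.
\end{cases}
\]
Here $\log b\approx0.8585$, and implicit differentiation gives
$x_2\approx0.8183$ and $x_1=(1+F(\frac14,\frac14))\log2\approx0.8810$. The
values $u=1/4$ and $u=1/2$, which in \cite{BoFl} describe isomorphic pairs and
typical trees, are the endpoints of the curved part of $I$.

In the Otter model, \eqref{I} reduces to $I(x)=(\log(1/\rho_1)-x)_+$.

\section{Cutting a Random Tree}\label{cut-sec}

Theorem~\ref{thm1} does not locate the typical distance. Its lower bound uses
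trees made of pieces of equal size, and a typical tree cannot be cut in that
way. For $0<\lambda\le|t|$, let $N(t,\lambda)$ be the least number of pieces in
a dissection of $t$ whose pieces have size at most $|t|/\lambda$. By
\eqref{greedy}, $\lambda\le N(t,\lambda)\le2\lambda+1$. Put
\[
q(n,\lambda,k):=\Pr\big(N(T_n,\lambda)\le k\big).
\]
We study this quantity in the \emph{mesoscopic limit}, where $\lambda\to\infty$
and $n/\lambda\to\infty$ in an arbitrary manner.

\subsection{Growth and concentration}

The uniform and Yule--Harding trees can both be grown from a single leaf $1$.
At step $i\ge2$, choose a node $\xi_i$, insert a node $i'$ immediately above
it, and give $i'$ the leaf $i$ as its other child. The node $\xi_i$ is uniform
among the \emph{eligible} nodes. These are all nodes in the uniform model
\cite{Remy}, and the leaves in the Yule--Harding model. The names of the
eligible nodes are deterministic, so the $\xi_i$ are independent. We call these
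two models the \emph{growth models}. The relation of this encoding to rSPR
moves is studied in \cite{LSSW,RZM}. We need only the following fact.

\begin{lemma}\label{conc}
Changing one $\xi_i$ changes the final labeled tree by at most four rSPR moves.
Hence, in a growth model, if $f$ changes by at most $K$ under an rSPR move, then
\[
\Pr\big(|f(T_n)-\E f(T_n)|\ge a\big)\le2\exp\big(-a^2/(8K^2n)\big).
\]
\end{lemma}

\begin{proof}
After step $i$, each node $v$ develops into a \emph{gadget}, which consists of
$v$ and everything later inserted at nodes of the gadget. It is a path ending
at $v$ with subtrees hanging from it, and it depends only on
$\xi_{i+1},\dots,\xi_n$. The gadgets of $i'$ and $i$ together form a connected
set $\Gamma$. Removing $\Gamma$ and closing the gap leaves a tree $t^\circ$ that
does not depend on $\xi_i$. The value of $\xi_i$ only selects the edge of
$t^\circ$, possibly the one above the root, into which $\Gamma$ is inserted.
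Given two values, cut $t^\circ$ at the two corresponding edges. Together with
$\Gamma$, this gives a common dissection with at most four pieces, which agree
as rooted labeled trees. The second assertion follows from McDiarmid's
inequality \cite{McDiarmid}.
\end{proof}

\subsection{Change of scale}

\begin{lemma}\label{round}
Let $0<\eps\le1$ and $\lambda\le|t|$. Suppose that $t$ has a dissection into $k$
classes, possibly empty, that hold proportions $x_i'$ of the leaves. If there
are numbers $x_i\le1/\lambda$ with $\sum_i|x_i'-x_i|\le\eps^2/4$, then
$N(t,\lambda/(1+\eps))\le k+\eps\lambda$.
\end{lemma}

\begin{proof}
Only the classes with $x_i'>(1+\eps)/\lambda$ have to be cut, and for these
$x_i'-x_i\ge\eps x_i'/2$. By \eqref{greedy}, each of them yields at most
$2\lambda x_i'\le4\lambda|x_i'-x_i|/\eps$ additional pieces.
\end{proof}

The next lemma shows that $q$ hardly depends on $n$ once the pieces are large.
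It loses only a constant factor, so it applies to rare events.

\begin{lemma}\label{scale}
In a growth model, for each $\eps\in(0,1)$ there is $A=A(\eps)$ such that, for
all $k$, all $\lambda\ge1$, and all $n_1,n_2\ge A\lambda$,
\[
q\big(n_2,\lambda/(1+\eps),k+\eps\lambda\big)\ge(1-\eps)\,q(n_1,\lambda,k).
\]
\end{lemma}

\begin{proof}
Condition on $T_{n_1}$ and take an optimal dissection. It has $k'\le3\lambda$
classes, with proportions $x_i\le1/\lambda$. We construct $T_{n_2}$ together
with a dissection whose proportions $x_i'$ satisfy, conditionally on $T_{n_1}$,
\begin{equation}\label{urn}
\E\sum_i|x_i'-x_i|\le5\sqrt{k'/\min(n_1,n_2)}\le5\sqrt{3/A}.
\end{equation}
Markov's inequality and Lemma~\ref{round} then complete the proof.

If $n_2\le n_1$, restrict the tree and its dissection to a uniformly random set
of $n_2$ leaves. Both models are sampling consistent \cite{Aldous96}, which
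means that the restricted tree has law $P_{n_2}$. Each $x_i'$ has mean $x_i$
and variance at most $x_i/n_2$. The Cauchy--Schwarz inequality gives
\eqref{urn}.

If $n_2>n_1$, color the nodes as in Section~\ref{code-sec} and continue the
growth, giving the two new nodes the color of the chosen node. Colors remain
connected, so we obtain a dissection at each size $n$. The proportions $R_i(n)$
of the colors among the eligible nodes evolve as in a P\'olya urn. Thus
$R_i(n_2)$ has mean $R_i(n_1)$ and variance at most $R_i(n_1)/n_1$, and
$\E\sum_i|R_i(n_2)-R_i(n_1)|\le\sqrt{k'/n_1}$. In the Yule--Harding model, the
$R_i$ are the proportions of leaves. In the uniform model, a color with $l_i$
leaves has $2l_i-1+j_i$ nodes, where $j_i$ counts its upper ends of bicolored
edges. Since $\sum_ij_i=k'-1$, we have $\sum_i|R_i(n)-l_i/n|\le2k'/n$ for every
$n\ge n_1$. In both cases \eqref{urn} follows.
\end{proof}

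\subsection{Otter trees}

An Otter tree is a uniform tree with small decorations at its leaves. This is
the binary case of a decomposition used by Panagiotou and Stufler \cite{PaSt}.
Let a \emph{decoration} $Z$ be a single leaf with probability $2\rho_1$, and
equal $\tau\wedge\tau$ with probability $\rho_1^{2|\tau|}$ for each
$\tau\in\cal U$. These probabilities sum to $1$, by Otter's equation
$U(z)=z+\frac12(U(z)^2+U(z^2))$ for $U(z)=\sum u_nz^n$, taken at $z=\rho_1$.
The size $|Z|$ has exponential tails. Let $\mu$ be its mean.

Let $S_m$ be the tree grown to size $m$ in the uniform model, and let $V_m$ be
obtained by replacing its leaves with independent decorations $Z_1,\dots,Z_m$.
Let $M$ be independent with $\Pr(M=m)=\pi_m$. Then $S_M$ is a critical binary
Galton--Watson tree. So $V_M$ is, with equal probabilities, a decoration or the
join of two independent copies of itself. By induction,
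$\Pr(V_M=t)=\rho_1^{|t|}$. We can therefore realize the Otter tree $T_n$ as
$V_M$ conditioned on $|V_M|=n$, an event of probability $\asymp n^{-3/2}$. We
call $S=S_M$ its \emph{skeleton}. Given $M$, the skeleton still follows the
uniform model.

\begin{lemma}\label{skel}
For each $\eps\in(0,1)$ there is $c>0$ such that, in the mesoscopic limit, the
following hold with probability at least $1-e^{-cn}$: $M\ge n/(2\mu)$,
\[
N\big(T_n,\tfrac\lambda{1+\eps}\big)\le N(S,\lambda)+\eps\lambda,
\quad\text{and}\quad
N\big(S,\tfrac\lambda{1+\eps}\big)\le N(T_n,\lambda)+\eps\lambda.
\]
\end{lemma}

\begin{proof}
Put $\delta=\eps^2/24$. For a dissection of $S$, let $l_i$ be the class sizes
and $X_i$ the total sizes of their decorations. With probability at least
$1-e^{-cn}$, every dissection with at most $4\lambda$ classes satisfies
\begin{equation}\label{reg}
\sum_i|X_i-\mu l_i|\le\delta n.
\end{equation}
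To see this, fix a skeleton with at most $n$ leaves, before conditioning. There
are $e^{o(n)}$ choices of a dissection and of a sign for each class. For each
choice, Chernoff's bound shows that the signed sum exceeds $\delta n$ with
exponentially small probability. The conditioning costs a polynomial factor.

Assume \eqref{reg}. The trivial dissection gives $|n-\mu M|\le\delta n$. Hence
$M\ge n/(2\mu)$, and $\sum_i|X_i/n-l_i/M|\le2\delta$ for all the dissections
considered. Lemma~\ref{round} yields the first inequality.

Dissections into singletons and one further class show that any $3\lambda$
decorations contain at most $2\delta n$ leaves. Take an optimal dissection of
$T_n$, with class sizes $Y_i$. Restricting it to one chosen leaf in each
decoration gives a dissection of $S$. At most $3\lambda$ decorations are split,
so $\sum_i|Y_i-X_i|\le4\delta n$ and $\sum_i|Y_i/n-l_i/M|\le6\delta$.
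Lemma~\ref{round} yields the second inequality.
\end{proof}

\subsection{The number of pieces}

\begin{theorem}\label{thm2}
For each of the three classical models, there are a constant $\beta\in(1,2]$
and a convex function $J:(1,\infty)\to[0,\infty)$, positive on $(1,\beta)$ and
zero on $[\beta,\infty)$, such that in the mesoscopic limit
\[
\frac{N(T_n,\lambda)}\lambda\to\beta\quad\text{in probability},\qquad
-\frac1\lambda\log q(n,\lambda,y\lambda)\to J(y)\quad(y>1).
\]
The uniform and Otter models have the same $\beta$ and the same $J$.
\end{theorem}

\begin{proof}
We first treat a growth model. Let $J^-(y)$ and $J^+(y)$ be the lower and upper
mesoscopic limits of $-\lambda^{-1}\log q(n,\lambda,y\lambda)$. Both are
nonincreasing. Dissections of disjoint fringe subtrees can be combined, so
\eqref{dom} gives
\begin{equation}\label{super}
q(rm,r\lambda,rk)\ge(2m)^{-C_1r}q(m,\lambda,k)^r.
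\end{equation}
Below, $\eps$ is small and fixed, and $A=A(\eps)$.

$(i)$ \emph{Finiteness.} Take $m=\lceil A\rceil$ and
$r=\lceil(1+\eps)\lambda\rceil$. Since $q(m,1,1)=1$, Lemma~\ref{scale} and
\eqref{super} give $q(n,\lambda,(1+\eps)r)\ge(1-\eps)(2m)^{-C_1r}$. Thus
$J^+(y)<\infty$ for all $y>1$.

$(ii)$ \emph{Comparison.} We claim that $J^+(y')\le J^-(y)$ whenever $y'>y>1$.
There are arbitrarily large $\lambda_1$, and $n_1\ge A\lambda_1$, with
$q(n_1,\lambda_1,y\lambda_1)\ge e^{-(J^-(y)+\eps)\lambda_1}$. Use
Lemma~\ref{scale} to pass to the size $m=\lceil A\lambda_1\rceil$, and then
apply \eqref{super}. Since $\log m=o(\lambda_1)$, we can fix $\lambda_1$ so
large that, for all $r\ge1$,
\[
q\Big(rm,\frac{r\lambda_1}{1+\eps},(y+\eps)r\lambda_1\Big)\ge
e^{-(J^-(y)+2\eps)r\lambda_1}.
\]
Given $n$ and $\lambda$, take $r=\lceil(1+\eps)^2\lambda/\lambda_1\rceil$. A
second use of Lemma~\ref{scale} shows that, in the mesoscopic limit, eventually
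\[
q\big(n,\lambda,(y+2\eps)r\lambda_1\big)\ge
(1-\eps)\,e^{-(J^-(y)+2\eps)r\lambda_1}.
\]
So $J^+(y')\le(1+\eps)^2(J^-(y)+2\eps)$ if $y'>(1+\eps)^2(y+2\eps)$. Letting
$\eps\to0$ proves the claim.

$(iii)$ \emph{Convexity.} By $(ii)$, the functions $J^-$ and $J^+$ have the same
left limit $J(y)$ at each $y>1$. By \eqref{dom2},
\[
q\big(2n,2\lambda,(y_1+y_2)\lambda\big)\ge
(2n)^{-C-1}q(n,\lambda,y_1\lambda)\,q(n,\lambda,y_2\lambda).
\]
Taking $n=\lambda^2$, we find $2J^-(\frac{y_1+y_2}2)\le J^+(y_1)+J^+(y_2)$.
Thus $J$ is finite, monotone, and midpoint convex, hence convex and continuous.
For $y'>y$ we have $J(y')\le J^-(y)\le J^+(y)\le J(y)$, so $J^-=J^+=J$.

$(iv)$ \emph{The typical value.} Let $\beta=\inf\{y>1:J(y)=0\}$, which is at
most $2$. If $1<y<\beta$, then $q(n,\lambda,y\lambda)\to0$. Now let $y>\beta$,
$\lambda'=(1+\eps)^2\lambda$, and $m=\lceil A\lambda'\rceil$, and put
$X=N(T_m,\lambda'/(1+\eps))$. Since $J(y)=0$, Lemma~\ref{scale} shows that
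$X\le(y+\eps)\lambda'$ with probability $e^{-o(\lambda)}$. An rSPR move splits
at most one piece, so it changes $N$ by at most $1$. As $m=O(\lambda)$,
Lemma~\ref{conc} shows that $|X-\E X|\ge\eps\lambda'$ has probability
exponentially small in $\lambda$. Hence $\E X\le(y+2\eps)\lambda'$ eventually,
and $X\le(y+3\eps)\lambda'$ with probability $1-o(1)$. Returning to size $n$ by
Lemma~\ref{scale}, we get $q(n,\lambda,(y+4\eps)\lambda')\ge1-\eps-o(1)$. This
proves that $N(T_n,\lambda)/\lambda\to\beta$ in probability.

$(v)$ \emph{The inequality $\beta>1$.} Take $n=L^2$ and $\lambda=L$. Let $H$
count the nodes $v$ whose two subtrees both have size in $(L/2,3L/4]$. The
fringe subtrees at these nodes are disjoint. In a dissection with pieces of
size at most $L$, at most one spanning subtree contains $v$, and it cannot
contain all the leaves below $v$. Hence some piece lies inside one subtree of
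$v$ and has size at most $3L/4$. It follows that
$N(T_n,\lambda)\ge\lambda+H/4$.

In the uniform and Yule--Harding models respectively, the expected number of
fringe subtrees of size $m<n$ has the standard values
\begin{equation}\label{fringe}
(2n-2m-1)\,\frac{\pi_m\pi_{n-m}}{\pi_n},\qquad\frac{2n}{m(m+1)}.
\end{equation}
Such a subtree has ordered root split $(l,m-l)$ with probability
$\pi_l\pi_{m-l}/(2\pi_m)$, respectively $1/(m-1)$. So each of the $\asymp L^2$
admissible pairs of sizes contributes $\asymp nL^{-3}$ to $\E H$, and
$\E H\asymp\lambda$. Since $N/\lambda$ is bounded, $\beta>1$.

$(vi)$ \emph{Otter trees.} Apply the result for the uniform model to the
skeleton, conditionally on $M$, and use Lemma~\ref{skel}. The error $e^{-cn}$
is negligible, because $\lambda=o(n)$ and $J$ is finite. Let $\eps\to0$ and use
the continuity of $J$.
\end{proof}

\section{The Distance Between Two Random Trees}\label{dist-sec}

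In this section the model is one of the three classical ones. The guiding idea
is that there are about $e^{hm}$ typical shapes of size $m$. Pieces smaller than
$(\log n)/h$ therefore recur many times and can be matched, while larger pieces
mostly cannot. The same cut point governs the number of distinct fringe
subtrees \cite{FSS,SBW}.

\subsection{Entropy}

The pieces of an optimal dissection are chosen after the trees are seen. We
thus need a measure of typicality that is inherited by every dissection.

\begin{lemma}\label{ent}
There is $h>0$ with the following property. For each $\eta\in(0,1)$ there are
$K,c>0$ and a function $\ex$ on $\cal U$, with $0\le\ex(t)\le|t|$, such that:

$(i)$ the function $g(\tau):=(h+\eta)|\tau|+3\ex(\tau)$ satisfies
$\sum_{\tau\in\cal U}e^{-g(\tau)}\le1$;

$(ii)$ the pieces $\sigma_1,\dots,\sigma_k$ of any dissection of $t$ satisfy
$\sum_i\ex(\sigma_i)\le\ex(t)+Kk$;

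$(iii)$ for large $n$, with probability at least $1-e^{-cn}$, we have
$\ex(T_n)\le\eta n$ and $P_n(T_n)\le e^{-(h-\eta)n}$.
\end{lemma}

\begin{proof}
In the Otter model, take $h=\log(1/\rho_1)$ and $\ex=0$.

Consider a growth model. Both are Markov branching models: given the sizes of
the two root subtrees, these are independent and follow the same model. Let
$\chi(\tau)$ be $1$ if the root of $\tau$ is symmetrical and $0$ otherwise. By
\eqref{models}, $-\log P_n(t)=\sum_vf(t_v)+O(\log n)$, the sum being over
internal nodes, where $f(\tau)$ is respectively
\[
(1+\chi(\tau))\log2,\qquad\log(|\tau|-1)-(1-\chi(\tau))\log2.
\]
In both cases $f\ge0$. For fixed $m$, the quantities \eqref{fringe} are
asymptotic to $\nu_mn$, with $\nu_m=2\pi_m$ or $\nu_m=2/(m(m+1))$. Set
\begin{equation}\label{h}
h:=\sum_{m\ge2}\nu_m\E f(T_m)>0.
\end{equation}
Since $\sum_{m\ge2}\nu_m=1$, the expected number of nodes $v$ with $|t_v|>K$ is
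$(\epsilon_K+o(1))n$, where $\epsilon_K\to0$ as $K\to\infty$. The expected
contribution of these nodes to $\sum_vf(t_v)$ has a bound of the same form. In
the uniform model this is because $f$ is bounded, and in the Yule--Harding
model it follows from \eqref{fringe}. The sum over the other nodes changes by
$O(K\log K)$ under an rSPR move, so Lemma~\ref{conc} applies to it. Hence
$-\frac1n\log P_n(T_n)\to h$ in probability. As $f\ge0$, the bound on
$P_n(T_n)$ in $(iii)$ also follows.

Call $\tau\in\cal U_m$ \emph{typical} if $P_m(\tau)\ge e^{-(h+\eta/2)m}$.
Choose $m_0$ so that $\sum_{m\ge m_0}e^{-\eta m/2}\le1/5$ and so that $T_m$ is
typical with probability at least $1-\eta/4$ for all $m\ge m_0$. Then choose
$K\ge m_0$ with $2m_0\epsilon_K<\eta/4$. Let $\cal A$ be the set of typical
shapes with size in $[m_0,K]$, and let $\ex(t)$ count the leaves of $t$ that lie
in no fringe subtree belonging to $\cal A$.

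The maximal fringe subtrees that belong to $\cal A$ are disjoint. A dissection
splits fewer than $k$ of them, which proves $(ii)$. An rSPR move damages at most
two of them, so it changes $\ex$ by at most $2K$. To bound $\E\ex(T_n)$,
consider the maximal fringe subtrees of size at most $K$, which partition the
leaves. Each has a parent $v$ with $|t_v|>K$, so those of size less than $m_0$
contain on average at most $2m_0(\epsilon_K+o(1))n$ leaves. By the branching
property, those of size at least $m_0$ that are not typical contain on average
at most $\eta n/4$ leaves. Thus $\E\ex(T_n)\le\eta n/2$ for large $n$, and
Lemma~\ref{conc} completes the proof of $(iii)$.

Finally, each shape is a binary tree whose leaves are replaced by
\emph{atoms}: its maximal fringe subtrees in $\cal A$, and the leaves counted by
$\ex$. Give an atom $\tau\in\cal A$ the weight $e^{-(h+\eta)|\tau|}$, and a leaf
the weight $e^{-h-\eta-3}$. Then $e^{-g}$ is the product of the weights. There
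are at most $e^{(h+\eta/2)m}$ typical shapes of size $m$, so the total weight of
all atoms is at most $1/5+e^{-3}<1/4$. With $C_j$ the Catalan numbers,
$\sum_\tau e^{-g(\tau)}\le\sum_{j\ge1}C_{j-1}4^{-j}=1/2$.
\end{proof}

\subsection{From two trees to one}

From now on,
\[
\lambda:=\frac{hn}{\log n},\qquad\text{so that}\qquad
\frac n\lambda=\frac{\log n}h.
\]

\begin{lemma}\label{upper}
For $y>0$ and $\delta\in(0,1)$ there is $c>0$ such that, for large $n$,
\[
\Pr(D_n\le y\lambda)\le
q\big(n,\lambda/(1+\delta),(y+\delta)\lambda\big)^2+e^{-cn}.
\]
\end{lemma}

\begin{proof}
If $D_n\le y\lambda$, Proposition~\ref{af} provides paired dissections of $T_n$
and $T_n'$ into $k=\lfloor y\lambda\rfloor+1$ pieces. Call a piece \emph{large}
if its size exceeds $(1+\delta)n/\lambda$, and let $W$ be the total size of the
large pieces. If $W\le\delta n/2$, then cutting them by \eqref{greedy} shows
that both trees satisfy $N(\cdot,\lambda/(1+\delta))\le(y+\delta)\lambda$. By
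independence, this accounts for the first term.

It remains to treat the case $W>\delta n/2$. Apply Lemma~\ref{ent} with
$\eta\le h\delta^2/40$. Fix $T_n=t$, and let $\cal S$ be the set of shapes $t'$
with $\ex(t')\le\eta n$ for which such paired dissections exist. We count
$\cal S$ by means of Lemma~\ref{code}.

There are $e^{o(n)}$ choices for the dissection of $t$, the new roots of its
large pieces, the marks, and the set of positions that the large pieces occupy
in the list. These choices determine $W$. The number of large pieces is at most
$hW/((1+\delta)\log n)$, so they can be ordered in at most $e^{hW/(1+\delta)}$
ways. By Lemma~\ref{ent}$(ii)$, the other pieces $\sigma_i$ of $t'$ satisfy
\[
\sum_ig(\sigma_i)\le B:=(h+\eta)(n-W)+3\eta n+3Kk.
\]
By Lemma~\ref{ent}$(i)$, there are at most $e^B$ such lists of a given length.
Therefore
\[
|\cal S|\le\exp\big((h-h\delta^2/4+4\eta+o(1))\,n\big).
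\]
Since $5\eta<h\delta^2/4$, Lemma~\ref{ent}$(iii)$ shows that the event
``$T_n'\in\cal S$ or $\ex(T_n')>\eta n$'' has exponentially small probability,
uniformly in $t$.
\end{proof}

\begin{lemma}\label{lower}
For $y>0$ and $\delta\in(0,1)$ there is $c>0$ such that, for large $n$, some set
$\cal C\subset\cal U_n$ of $\dr$-diameter at most $(y+\delta)\lambda$ satisfies
\[
P_n(\cal C)\ge\big(q(n,(1+\delta)\lambda,y\lambda)-e^{-cn}\big)\exp(-n^{1-c}).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{ent} with $\eta\le h\delta/8$, and define the dictionary
\[
\cal D=\{\tau:\ g(\tau)\le(1-\delta/4)\log n\}.
\]
By Lemma~\ref{ent}$(i)$, $|\cal D|\le n^{1-\delta/4}$. Since
$g(\tau)\le(h+4)|\tau|$, the dictionary contains every shape of size at most
$\log n/(2h+8)$.

Call $t$ \emph{good} if $N(t,(1+\delta)\lambda)\le y\lambda$ and
$\ex(t)\le\eta n$. The pieces $\sigma$ of an optimal dissection of a good tree
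satisfy
\[
(h+\eta)|\sigma|\le\frac{1+\delta/8}{1+\delta}\log n\le(1-3\delta/8)\log n.
\]
So a piece outside $\cal D$ has $\ex(\sigma)>\delta\log n/24$. By
Lemma~\ref{ent}$(ii)$, there are at most $(24\eta/(h\delta)+o(1))\lambda$ such
pieces. By \eqref{greedy}, each can be cut into at most $1+4(h+4)/h$ pieces that
belong to $\cal D$. If $\eta$ is small enough, every good tree therefore has a
dissection into at most $(y+\delta)\lambda$ pieces, all in $\cal D$.

Choose one such dissection for each good tree, and group the good trees by
their multisets of pieces. There are at most
$(n+1)^{|\cal D|}\le\exp(n^{1-\delta/5})$ groups. Let $\cal C$ be the most
probable one. Proposition~\ref{af} bounds its diameter.
\end{proof}

\subsection{Blowing up}

The last ingredient is a version for trees of the blowing-up lemma of
information theory \cite{Marton}.

\begin{lemma}\label{blow}
If $0<c<1$ and $P_n(\cal C)\ge\exp(-n^{1-c})$, then
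$\dr(T_n,\cal C)=O(n^{1-c/6})$ with probability $1-o(1/n)$.
\end{lemma}

\begin{proof}
Put $a=n^{1-c/3}$. In a growth model, apply Lemma~\ref{conc} to
$f=\dr(\cdot,\cal C)$. Since $f$ vanishes with probability at least
$\exp(-n^{1-c})$, its mean is $O(n^{1-c/2})$. Hence $f\le a$ with the required
probability.

In the Otter model, there is $m\le n$ with
$\Pr(V_m\in\cal C)\ge\exp(-2n^{1-c})$. By Bernstein's inequality,
$\Pr(|V_l|=n)\le\exp(-\Omega(a^2/n))$ whenever $l\le n$ and $|l-n/\mu|>a$. In
particular $|m-n/\mu|\le a$. Conditionally on $|V_M|=n$, the following hold
with probability $1-o(1/n)$:
\begin{itemize}
\item $|M-m|\le2a$;
\item $|Z_i|\le n^{c/6}$ for all $i\le n$;
\item changing at most $a$ of the pairs $(\xi_i,Z_i)$, $i\le m$, turns $V_m$
into some $t\in\cal C$.
\end{itemize}
The last item is the argument above, applied to the Hamming distance. Each
failure probability is superpolynomially small, so the conditioning is
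harmless.

By Lemma~\ref{conc}, $S_m$ and the skeleton of $t$ have a common dissection
with at most $4a+1$ pieces, equal as rooted labeled trees. Restrict it to the
indices $i\le\min(m,M)$ whose decorations were not changed, and substitute these
decorations. This covers all but at most $3an^{c/6}$ leaves of $V_M$. It misses
equally many leaves of $t$, because both trees have size $n$. Make the missing
leaves into singleton classes and apply Proposition~\ref{af}.
\end{proof}

\subsection{The asymptotics of $D_n$}

\begin{theorem}\label{thm3}
Consider the uniform, Yule--Harding, or Otter model, with the TBR, SPR, or rSPR
distance. Let $h$ be given by \eqref{h} in the first two models and by
$h=\log(1/\rho_1)$ in the third. Let $I$ be as in Theorem~\ref{thm1}, and
$\beta,J$ as in Theorem~\ref{thm2}.

$(i)$ The rate $I(x)$ is positive if and only if $x<h$.

$(ii)$ For every $x>h$,
\[
\Pr\Big(D_n\le\frac{xn}{\log n}\Big)=
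\exp\Big(-\big(2hJ(x/h)+o(1)\big)\frac n{\log n}\Big).
\]

$(iii)$ The ratio $D_n\log n/n$ converges to $\beta h$, in probability and in
$L^1$.
\end{theorem}

\begin{proof}
Write $x=hy$, so that $xn/\log n=y\lambda$. Let $y>1$ and let $\delta$ be
small. Use Lemma~\ref{upper}, and Lemma~\ref{lower} with $y-\delta$ in place of
$y$, noting that $\Pr(D_n\le y\lambda)\ge P_n(\cal C)^2$. By Theorem~\ref{thm2},
every limit point of $-\lambda^{-1}\log\Pr(D_n\le y\lambda)$ lies between
\[
\frac2{1+\delta}\,J\big((y+\delta)(1+\delta)\big)
\qquad\text{and}\qquad
2(1+\delta)\,J\Big(\frac{y-\delta}{1+\delta}\Big).
\]
Letting $\delta\to0$ proves $(ii)$.

By $(ii)$ and Theorem~\ref{thm1}, $I(x)=0$ for $x>h$. Since $I$ is continuous,
also $I(h)=0$. If $0<y<1$, choose $\delta$ with $(y+\delta)(1+\delta)<1$. The
first term in Lemma~\ref{upper} then vanishes, so $I(x)>0$. As $I$ is
nonincreasing, this proves $(i)$.

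By $(ii)$, $\Pr(D_n\le y\lambda)\to0$ for $y<\beta$. For $y>\beta$, choose a
small $\delta$ with $y>\beta(1+\delta)$. Then
$q(n,(1+\delta)\lambda,y\lambda)\to1$, so Lemma~\ref{blow} applies to the set
$\cal C$ of Lemma~\ref{lower}. With probability $1-o(1/n)$, both $T_n$ and
$T_n'$ are within $o(\lambda)$ rSPR moves of $\cal C$, and then
$D_n\le(y+\delta+o(1))\lambda$. Since $D_n\le n$ always, $(iii)$ follows.
\end{proof}

Part $(iii)$ gives a sharp threshold for recognizing a common origin from shapes
alone. Suppose that an adversary may apply $xn/\log n$ moves to a copy of $T_n$.
If $x<\beta h$, the distance separates the resulting pair from an independent
pair, and Theorems~\ref{thm1} and~\ref{thm3} estimate the probability of a false
alarm. If $x>\beta h$, the adversary can, with probability tending to one, turn
the copy into an independent tree, and no test succeeds.

The two factors in $\beta h$ have different origins. The entropy $h$ reflects
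the local structure of the model. It is about $0.8810$ for uniform trees and
$0.9096$ for Otter trees. The constant $\beta$ and the function $J$ reflect the
coarse geometry, which these two models share. We have no closed form for
$\beta$ or $J$, although $N(t,\lambda)$ can be computed in linear time
\cite{KuMi}. Their evaluation is left open, as are the exact order of the
probability at $x=h$ and the limit law of the fluctuations of $D_n$.

\end{document}
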